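\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Om}{\overline\Omega}

\title{\textbf{Free boundary space-like graphs}\\ \textbf{over non-convex domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
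We solve the prescribed Lorentzian mean curvature problem with free boundary and bounded right-hand side over smooth bounded domains of $\R^m$ that need not be convex. We only require that no straight line have contact of infinite order with the boundary. This holds for every real-analytic domain and for a generic smooth one. The maximizer of the associated functional is strictly space-like and solves the equation in the interior. It is $C^{1,\alpha}$ up to the boundary and has zero normal derivative. It may become light-like on the boundary, where a tangential measure then enters the weak formulation. The main step is the absence of interior light segments, which we prove for all bounded capillary data.
\end{abstract}

\section{Introduction}

\subsection*{Main result}
Let $\Omega\subset\R^m$, $m\geq2$, be a smooth bounded domain with exterior unit normal $n$. We consider the capillary problem
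\begin{equation}\label{eq:problem}
-H_u\doteq-\div(w_uDu)=\rho\quad\text{in }\Omega,\qquad w_uDu\cdot n=\psi\quad\text{on }\del\Omega,\qquad w_u\doteq\frac1{\sqrt{1-|Du|^2}},
\end{equation}
for bounded data that are \emph{compatible}, meaning that $\int_\Omega\rho+\int_{\del\Omega}\psi=0$. The natural candidate for a solution is the maximizer, unique up to constants, of
\[
I_{\rho,\psi}(u)\doteq\int_\Omega\Big(\sqrt{1-|Du|^2}+\rho u\Big)dx+\int_{\del\Omega}\psi u\,d\Haus^{m-1}
\]
in the class $A(\Omega)$ of Lipschitz functions with $|Du|\leq1$ a.e. For convex $\Omega$ and $\psi=0$, Maniscalco \cite{Man26a} proved that the maximizer solves \eqref{eq:problem} with $w_u$ bounded, and he left the case of general domains open. Here we remove convexity.

\begin{dfn}
A bounded domain is of \emph{finite type} if its boundary is $C^\infty$ and no straight line has contact of infinite order with it.
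\end{dfn}

A compact analytic hypersurface contains no line, so every bounded real-analytic domain is of finite type. These domains form an open and dense class among smooth bounded ones. The condition restricts neither the topology nor the sign or size of the curvatures. It is familiar from diffraction theory \cite{MS78}.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^m$ be of finite type, and let $\rho$ have zero mean and satisfy $|\rho|\leq\Lambda$. Then the maximizer $u$ of $I_{\rho,0}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u\in C^{1,\alpha}(\Om)\cap W^{2,p}_{\loc}(\Omega)$ for some $\alpha=\alpha(m)>0$ and all $p<\infty$, and
\[
|Du|<1\ \text{ in }\Omega,\qquad -H_u=\rho\ \text{ a.e.\ in }\Omega,\qquad Du\cdot n=0\ \text{ on }\del\Omega .
\]
\item $w_u\in L^1(\Omega)$, and there is a finite measure $\mu\geq0$ on $\mathcal N\doteq\{x\in\del\Omega\mid|Du(x)|=1\}$ such that
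\begin{equation}\label{eq:weak}
\int_\Omega w_uDu\cdot D\eta\,dx+\int_{\mathcal N}Du\cdot D\eta\,d\mu=\int_\Omega\rho\eta\,dx\qquad\forall\eta\in C^1(\Om).
\end{equation}
\item $\|Du\|_{C^{0,\alpha}(\Om)}\leq C(\Omega,\Lambda)$, and $w_u\leq C(\Omega,\Omega',\Lambda)$ on every $\Omega'\Subset\Omega$.
\end{enumerate}
Up to additive constants, $u$ is the only function satisfying \textup{(i)} and \textup{(ii)}.
\end{thm}

The bound on $w_u$ cannot extend to the boundary: if $\Omega$ is not convex, then $\mathcal N\neq\varnothing$ for suitable smooth $\rho$ (Remark \ref{rmk:null}).

The Dirichlet problem with bounded $\rho$ was solved on arbitrary bounded domains by Bartnik and Simon \cite{BS82}. Rougher sources are treated by Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} and by De Filippis and Mingione \cite{DM26}. For \eqref{eq:problem}, the paper \cite{Man26a} was followed by \cite{Man26b}, which solves the problem on balls for non-zero $\psi$. We know of no earlier existence theorem for non-convex domains and data without symmetry.

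\subsection*{Relevance in Physics and Geometry}
By (i), the graph of $u$ is a hypersurface of Minkowski space with mean curvature $-\rho$. It is space-like inside the cylinder $\R\times\Omega$ and meets the boundary of the cylinder orthogonally.

In Born--Infeld electrostatics, $-Du$ is the field generated by the charge $\rho$, and the boundary condition describes a wall that no flux crosses. Non-convex domains are needed as soon as the field has to pass around an obstacle. Theorem \ref{thm:main} says that, however large the charge, the field can reach its limiting strength only on the wall. There part of the flux may run along the wall, as the current $Du\,\mu$.

For $m=2$, Calabi's duality \cite{Cal70} relates the Neumann problem for maximal graphs to the Dirichlet problem for minimal graphs. The measure $\mu$ is the counterpart of the vertical piece of the cylinder that joins a generalized minimal graph to the boundary values it fails to attain, cf.\ Simon \cite{Sim76}.

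\subsection*{A no-light-segment result}
A non-trivial segment $\overline{xy}\subset\Omega$ is a \emph{light segment} for $u$ if $u(y)-u(x)=|y-x|$. Most of the paper is devoted to the next theorem, which allows any bounded contact angle.

\begin{thm}\label{thm:nolight}
Let $\Omega$ be of finite type and let $\rho\in L^\infty(\Omega)$, $\psi\in L^\infty(\del\Omega)$ be compatible. Then the maximizer $u$ of $I_{\rho,\psi}$ has no light segments. Consequently $u\in W^{2,p}_{\loc}(\Omega)$ for all $p<\infty$, $|Du|<1$ in $\Omega$, and $-H_u=\rho$.
\end{thm}

For convex domains this is proved in \cite{Man26a}, and light segments are excluded for $L^{m-1}$ data in \cite{Man26b}. In a convex domain a light segment hits the boundary transversally, and a local argument at its endpoint gives a contradiction. In a non-convex domain the segment can reach the boundary tangentially and continue along it as a light-like curve, so the problem is no longer local. When $m=2$, light segments are incompatible with $w_u\in L^1_{\loc}$. For $m\geq3$ they are not, and they do occur for some $\rho\in\bigcap_{q<m-1}L^q$; see \cite{BIMM,DM26}.

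\subsection*{Sketch of the proofs and open questions}
Suppose that light segments exist. We choose one that is preceded only by an arc $\Gamma$ of the boundary, and we raise $u$ by about $r^2$ along the whole of $\Gamma$. This destroys the area contained in a Lorentzian ball of radius about $r$. We show that the loss is $O(r^m)$, although the ball wraps around the obstacle. The proof uses a barrier built on the rays tangent to $\Gamma$, and the points where $\Gamma$ has zero curvature need the most care.

In return, the light segment becomes space-like. Barriers modelled on Scherk's surface show that the resulting gain of area can be made larger than any multiple of $r^m$, unless $\Gamma$ is a point. If $\Gamma$ is a point, the loss can be made arbitrarily small instead. Either way $u$ is not a maximizer.

Several ingredients are borrowed. Almost light-like barriers go back to \cite{BS82}, and their use against a bounded capillary datum is from \cite{Man26a}. Direct competitors were used to prove anti-peeling in \cite{DM26,Man26b}. Our scaling around a light segment is that of Penrose \cite{Pen76}. The Riccati equation in Section \ref{sub:scherk} is a variant of the one governing zero mean curvature surfaces near a light-like line \cite{F12}.

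The $C^{1,\alpha}$ estimate is independent of Theorem \ref{thm:nolight} and holds on every smooth domain. It comes from a Hessian bound for maximal graphs that does not involve the tilt $w_u$.

We do not prove Theorem \ref{thm:nolight} for smooth domains of infinite type, where a shortest path can leave the boundary infinitely often, nor for Lipschitz domains. We also leave open the boundary regularity for $\psi\neq0$, the best exponent $\alpha$, and the absolute continuity of $\mu$.

\section{The variational problem}

\subsection{The setting}
From now on $|\rho|,|\psi|\leq\Lambda$, $u$ is the maximizer, and $v_u\doteq\sqrt{1-|Du|^2}$. By compatibility, $I_{\rho,\psi}$ is invariant under the addition of constants. The positive constants $c,C$ may change from line to line, and $\asymp$ denotes comparability up to such constants.

Let $z$ be the signed distance from $\del\Omega$, positive in $\Omega$. We fix a closed collar of $\del\Omega$ in which $z$ is smooth. There $D^2z\,Dz=0$. Let $d$ be the intrinsic distance of $\Om$, so that $|u(x)-u(y)|\leq d(x,y)$.

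\subsection{Properties of the maximizer}

\begin{thm}[{\cite[Theorems 3.2 and 4.1]{BS82}}]\label{thm:BS}
Let $\rho$ be bounded, and let $h$ maximize $\int(v_h+\rho h)$ in a ball among the $1$-Lipschitz functions with its boundary values. Then every light segment of $h$ extends, as a light segment, up to the boundary of the ball in both directions. If there is no light segment, then $h\in C^1\cap W^{2,2}_{\loc}$, $|Dh|<1$ and $-H_h=\rho$ in the ball.
\end{thm}

This applies to $u$ in every ball contained in $\Omega$. Together with linear $L^p$ theory, it shows that the last sentence of Theorem \ref{thm:nolight} follows from the absence of light segments.

\begin{lem}\label{lem:touch}
Let $B$ be $C^2$ near $x\in\Om$, with $|DB(x)|<1$ and $H_B(x)>\Lambda$. If $x\in\del\Omega$, assume also that $w_BDB\cdot n<-\Lambda$ at $x$. Then $x$ is not a local minimum point of $u-B$ in $\Om$.
\end{lem}
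\begin{proof}
Suppose it is. Subtracting $|\cdot-x|^4$ from $B$ and adding a constant, we may assume that $\eta\doteq(B-u)_+$ is non-zero and supported so close to $x$ that the assumed inequalities hold on its support. By concavity,
\begin{equation}\label{eq:concave}
v_B-v_u\geq-w_BDB\cdot D\eta\qquad\text{a.e.\ on }\{\eta>0\}.
\end{equation}
Hence $I_{\rho,\psi}(u+\eta)-I_{\rho,\psi}(u)\geq\int_\Omega(H_B+\rho)\eta+\int_{\del\Omega}(\psi-w_BDB\cdot n)\eta>0$, which is impossible.
\end{proof}

\subsection{Shortest paths}
Curves are parametrized by arc length. Shortest paths in $\Om$ are $C^{1,1}$, and their acceleration is normal to the boundary and points outward \cite{ABB87}. Explicitly, for a.e.\ value of the parameter,
\begin{equation}\label{eq:geod}
\gamma''=0\ \text{ if }\gamma\in\Omega,\qquad \gamma''=-D^2z(\gamma',\gamma')Dz\ \text{ and }\ D^2z(\gamma',\gamma')\geq0\ \text{ if }\gamma\in\del\Omega.
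\end{equation}
For analytic boundaries, the last assertion of the next lemma is due to Albrecht and Berg \cite{AB91}.

\begin{lem}\label{lem:switch}
Let $\Omega$ be of finite type. Let a shortest path $\gamma$ start at $x\in\del\Omega$ with tangent velocity $\xi$, and write $z(x+s\xi)=cs^k+O(s^{k+1})$ with $c\neq0$ and $k\geq2$. Then $c>0$ and
\begin{equation}\label{eq:kappa}
D^2z(\gamma',\gamma')=k(k-1)c\,s^{k-2}+O(s^{k-1}).
\end{equation}
The same expansion holds, for $s$ of either sign, along the geodesic of $\del\Omega$ with the same initial data. Finally, for every shortest path the set $\gamma^{-1}(\del\Omega)$ has finitely many components.
\end{lem}
\begin{proof}
Let $\kappa$ be the left-hand side of \eqref{eq:kappa}. For both curves $|\gamma''|\leq|\kappa|$, so $\kappa(s)$ differs from $\frac{d^2}{ds^2}z(x+s\xi)$ by at most $C|\int_0^s|\kappa||$. Gronwall's lemma gives \eqref{eq:kappa}.

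If $c<0$, then \eqref{eq:geod} gives $(z\circ\gamma)''<0$ for a.e.\ small $s$, so $\gamma$ leaves $\Om$. Hence $c>0$ and $z\circ\gamma$ is convex near $0$. On some interval $(0,\delta)$ it is therefore either positive or identically zero. If $\gamma$ starts transversally, it is positive there. Apply this on both sides of each contact point and use compactness.
\end{proof}

Near a concave boundary, the Hessian of $d$ has no uniform upper bound. However, only one direction is responsible for this.

\begin{lem}\label{lem:support}
Let $\gamma$ be a shortest path from $x$ to $x_1$ that lies in the collar and has length at least $l$, and let $\xi\doteq\gamma'(0)$. Let $0<t\leq l/2$ be such that $\gamma((0,t])\subset\Omega$ and $|\xi\cdot Dz(\gamma(t))|\leq1/2$. If $x\in\del\Omega$, assume that $\xi$ is transversal. Then, for $x+h\in\Om$ and $h\to0$,
\[
d(x+h,x_1)\leq d(x,x_1)-\xi\cdot h+\tfrac12M(h,h)+O(|h|^3),\qquad M\doteq\frac{\nu\otimes\nu}{t}+C(\mathrm{Id}-\xi\otimes\xi).
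\]
Here $C=C(\Omega,l)$, and $\nu$ is the normalized projection of $Dz(\gamma(t))$ onto $\xi^\perp$.
\end{lem}
\begin{proof}
The vector $h_0\doteq h-(h\cdot\xi)\xi-(h\cdot\nu)\nu$ is orthogonal to $\xi$ and to $Dz(\gamma(t))$. The flow $\Phi$ of the field $W\doteq h_0-(h_0\cdot Dz)Dz$ preserves $z$. Take a cut-off $\chi$ with $\chi(t)=1$, $\chi=0$ on $[l,\infty)$ and $|\chi'|\leq2/l$. The curve $\Phi_{\chi(s)}(\gamma(s))$, $s\geq t$, lies in $\Om$ and joins $\gamma(t)+h_0+O(|h_0|^2)$ to $x_1$. Its length exceeds that of $\gamma|_{s\geq t}$ by at most
\[
\int_t^l\gamma'\cdot(\chi W)'\,ds+C|h_0|^2=C|h_0|^2,
\]
because $\xi\cdot h_0=0$ and $\gamma''\cdot W=0$. For small $h$, the segment from $x+h$ to the initial point of this curve lies in $\Om$. Its length is at most $t-\xi\cdot h+(h\cdot\nu)^2/(2t)+C|h_0|^2+O(|h|^3)$.
\end{proof}

\section{Absence of light segments}

In this section we prove Theorem \ref{thm:nolight}. We assume throughout that $u$ has a light segment, and constants may depend on $u$.

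\subsection{The first light segment}
A \emph{light curve} is a curve in $\Om$ along which $(u\circ\gamma)'=1$. It is a shortest path, hence $C^1$, and a concatenation of light curves is a light curve. If $o$ is an interior point of a light segment, put
\[
P(o)\doteq\{x\in\Om\mid u(o)-u(x)=d(x,o)\}.
\]
By Theorem \ref{thm:BS}, the segment extends backwards until it first meets $\del\Omega$, at a point $p$. Light curves have no corners, so every light curve ending at $o$ either contains $\overline{po}$ or is contained in it.

Suppose that $P(o)$ contains a point $o_1\in\Omega\setminus\overline{po}$. Then $o_1$ is again interior to a light segment, and it is joined to $o$ by a light curve that meets $\del\Omega$. We repeat the argument at $o_1$. If this never stopped, we would get a light curve that meets $\Omega$ and $\del\Omega$ alternately infinitely often. It would have finite length because $u$ is bounded, against Lemma \ref{lem:switch}. So we may assume that $P(o)\cap\Omega\subset\overline{po}$.

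Let $e$ be the direction of the segment, and normalize $p=0$, $u(p)=0$. A light curve contained in $\del\Omega$ is a geodesic of $\del\Omega$, and is determined by its final point and velocity. Therefore
\[
P\doteq P(o)=\Gamma([-a,0])\cup\overline{po}\qquad\text{for some }a\geq0 .
\]
In the \emph{transversal case} $e\cdot Dz(p)>0$, we have $a=0$ and $\Gamma(0)=p$. In the \emph{tangential case} $e\cdot Dz(p)=0$, $\Gamma$ is the geodesic of $\del\Omega$ with $\Gamma(0)=p$ and $\Gamma'(0)=e$. It is embedded on a neighbourhood of $[-a,0]$.

We use Cartesian coordinates $x=(s,X)$ with $s=x\cdot e$. In the tangential case we split $X=(Y,Z)\in\R^{m-2}\times\R$, with $Z=x\cdot Dz(p)$. In that case we also use coordinates $(\sigma,y,z)$ near $\Gamma([-a,0])$ in which $\Gamma(s)=(s,0,0)$ and $\sigma,y$ are constant along the normals. Thus $D\sigma\cdot Dz=0$.

Moving $o$ towards $p$, we arrange that $o=2Le$ with $L$ small. In particular:
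\begin{itemize}
\item $se\in\Omega$ and $u(se)=s$ for $0<s\leq3L$;
\item this segment lies in the collar and, in the tangential case, in the chart above;
\item $z$ increases along the segment, and some derivative $\del_s^kz$, $k\geq1$, does not vanish near it;
\item $L\sup|D^2z|$ is small.
\end{itemize}
Define the past light cone of $o$ and the \emph{gap} by
\[
b\doteq2L-d(\cdot,o),\qquad g\doteq u-b\geq0 .
\]
Then $b\leq s$ and $\{g=0\}=P$. Moreover, $g$ does not increase along shortest paths to $o$.

In the tangential case let $\kappa\doteq D^2z(\Gamma',\Gamma')$, so that $\Gamma''=-\kappa Dz$. By \eqref{eq:geod} and Lemma \ref{lem:switch}, $\kappa\geq0$ on $[-a,\delta]$ for small $\delta$, and the set
\[
\mathcal S\doteq\{0\}\cup\{q\in[-a,0]\mid\kappa(q)=0\}
\]
is finite. At each $q\in\mathcal S$ the tangent line to $\Gamma$ has an order of contact $k=k_q$ and a coefficient $c_q>0$, as in Lemma \ref{lem:switch}. Note that $k$ can be odd only if $q=-a$. Near $\Gamma(q)$ we put
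\[
R_q\doteq|\sigma-q|+(z/c_q)^{1/k},\qquad \omega\doteq(\sigma-q)(z/c_q)^{-1/k}\in[-\infty,\infty].
\]

\subsection{Almost light-like paths}
Given $x\in\Om$, we choose a shortest path $\gamma:[b(x),2L]\to\Om$ from $x$ to $o$, so that $b(\gamma(s))=s$. We denote its initial velocity by $\xi$. Note that $\xi=Db(x)$ for a.e.\ $x$.

\begin{lem}\label{lem:paths}
Let $g(x)\leq r^2$ and $b(x)\leq3L/2$, with $r$ small. Then one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\gamma$ is a segment that is nowhere tangent to $\del\Omega$, and $|\xi-e|\leq Cr$. We set $t\doteq\infty$.
\item We are in the tangential case, and $\gamma$ is tangent to $\del\Omega$ at a first parameter $s'$ and at a last parameter $s''$. It is straight outside $[s',s'']$, and
\begin{gather*}
|\gamma-\Gamma|+|\gamma'-\Gamma'|\leq Cr\ \text{ on }[s',s''],\qquad|\gamma'-e|\leq Cr\ \text{ on }[s'',2L],\\
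|s''|^{k_0-1}\leq Cr,\qquad\kappa(s')\geq-Cr .
\end{gather*}
We set $t\doteq s'-b(x)$. Both $t$ and $\dist(s',[-a,0])$ tend to zero with $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a small $\delta_0$ with $\overline{B_{\delta_0}(o)}\subset\Omega$. We have $u(\gamma(2L-\delta_0))\leq2L-\delta_0+r^2$ and $u(o+\delta_0e)=2L+\delta_0$. Hence $\delta_0|\gamma'(2L)+e|\geq2\delta_0-r^2$, which gives $|\gamma'(2L)-e|\leq Cr$. If there is no tangency, (I) follows.

Assume that there is one. As $r\to0$, the paths $\gamma$ subconverge to light curves in $P$, and $\Gamma$ contains no segment. Thus $s''\to0$, $t\to0$ and $\dist(s',[-a,0])\to0$, and $e$ is tangent at $p$. Tangency at $\gamma(s'')=s''e+O(r)$ gives $|\del_sz(s''e)|\leq Cr$, that is, $|s''|^{k_0-1}\leq Cr$. By \eqref{eq:kappa}, $(\gamma,\gamma')$ and $(\Gamma,\Gamma')$ are then $Cr$-close at $s''$.

On $[s',s'']$ let $\zeta\doteq z\circ\gamma$ and $h\doteq\max|\zeta'|$. Then $\zeta\leq Ch$, and $h\to0$ with $r$ because $\zeta\to0$ and $\zeta''$ is bounded. Put
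\[
\pi\doteq\gamma-\zeta Dz,\qquad\pi_1\doteq\gamma'-\zeta'Dz+\zeta\,D^2z\,\gamma' .
\]
By \eqref{eq:geod}, $\gamma''=(\zeta''-D^2z(\gamma',\gamma'))Dz$. Using also $D^2z\,Dz=0$, we find
\[
\pi'=\pi_1+O(\zeta),\qquad\pi_1'=-D^2z|_\pi(\pi_1,\pi_1)\,Dz(\pi)+O(\zeta).
\]
Without the error terms, this is the system solved by $(\Gamma,\Gamma')$. Gronwall's lemma gives $|\gamma-\Gamma|+|\gamma'-\Gamma'|\leq C(r+h)$.

By Lemma \ref{lem:switch}, $D^2z(\gamma',\gamma')\geq0$ at $s'$, so $\kappa(s')\geq-C(r+h)$. The same bound holds on all of $[s',s'']$, since $\kappa$ is positive or monotone just to the left of $-a$. On each component of $\{\zeta>0\}$ we have $\zeta''\geq\kappa-C(r+h)$, and $\zeta'$ vanishes at both ends. Therefore
\[
h\leq\int_{s'}^{s''}(\zeta'')_-\leq C(r+h)\,\big|\{|\kappa|\leq C(r+h)\}\big|=o(r+h).
\]
Hence $h\leq r$ for small $r$.
\end{proof}

We call the line $\tau\mapsto x-\tau\xi$ the \emph{ray} at $x$. Near a point $\Gamma(q)$, $q\in\mathcal S$, the rays are described by a planar model.

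\begin{lem}\label{lem:rays}
Let $q\in\mathcal S$ and $R_j\to0$. Let $x_j$ satisfy $R_q(x_j)\leq R_j$ and $g(x_j)\leq R_j^{2k-1}$, and also $\omega(x_j)\leq1/2$ if $q=0$. Then, along a subsequence, the curves
\[
\tau\mapsto\Big(\frac{\sigma-q}{R_j},\frac z{c_qR_j^k}\Big)(x_j-R_j\tau\xi_j)
\]
converge in $C^\infty_{\loc}(\R)$ to a curve $(\hat\sigma,\hat z)$ with $\hat\sigma=\sigma_0-\tau$, and $t_j/R_j\to\hat t$. According to the type of $x_j$:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $q=0$, $\hat z=\hat\sigma^k+z_1$ with $z_1\geq0$, and $\hat t=\infty$;
\item $\hat z=\hat\sigma^k-\sigma_1^k-k\sigma_1^{k-1}(\hat\sigma-\sigma_1)$ and $\hat t=\sigma_1-\sigma_0$, where $\sigma_1\doteq\lim(s_j'-q)/R_j$ is finite. Moreover, $\sigma_1\geq0$ if $k$ is odd, and $\sigma_1\leq0$ if $q=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:paths} with $r=R_j^{k-1/2}$. Note that $x_j\to\Gamma(q)$.

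In case (I), the segment from $\Gamma(q)$ to $o$ lies in $P$, so $q=0$. The ray is $O(r)$-close to the axis $\R e$. The derivatives of $z$ along the two lines therefore differ by $O(r)=o(R_j^{k-1})$, which gives the convergence. If $\sigma_0\leq0$, then $z_1\geq0$ because $\hat z\geq0$ for $\hat\sigma\geq\sigma_0$. If $\sigma_0>0$, this follows from $\omega\leq1/2$.

In case (II), let $R_j'\doteq R_j+|s_j'-q|+t_j\to0$. By \eqref{eq:kappa},
\[
\xi_j=\Gamma'(q)+O(R_j'^{\,k-1}),\qquad\gamma_j(s'_j)=\Gamma(q)+(s_j'-q)\Gamma'(q)+o(R_j'^{\,k-1}).
\]
So the derivatives of order at least two of $z$ along the ray differ by $O(R_j'^{\,k-1})$ from those along the tangent line at $\Gamma(q)$. Along the ray, $z$ has a double zero at $\gamma_j(s_j')$. This gives the convergence with $R_j'$ in place of $R_j$.

If $R_j/R_j'\to0$, the limit would have $\sigma_0=0$ and $0=\hat z|_{\tau=0}=(k-1)\sigma_1^k$. Then $\sigma_1=\hat t=0$, against the definition of $R_j'$. So $R_j'\leq CR_j$. The signs of $\sigma_1$ follow from $\kappa(s')\geq-Cr$ and from $s'\leq s''\leq Cr^{1/(k_0-1)}$.
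\end{proof}

We call $\omega=+\infty$ a \emph{concave end} if $q\neq0$, and $\omega=-\infty$ a concave end if $k$ is even. Suppose that the limit point $(\hat\sigma,\hat z)|_{\tau=0}$ is not the origin and lies on a concave end. Then the formulas above force type (II) and $\hat t=0$. In this situation the rescaled ray has a non-degenerate tangency, and
\begin{equation}\label{eq:layer}
z(x_j)\asymp t_j^2R_j^{k-2}.
\end{equation}

\subsection{A lower bound for the gap}
For a small $\delta>0$ we put $(k,R)\doteq(k_q,R_q)$ where $|\sigma-q|\leq\delta$ for some $q\in\mathcal S$, and $(k,R)\doteq(2,1)$ elsewhere. We also put
\[
\ell\doteq2k-\tfrac14 .
\]

\begin{prop}\label{prop:gap}
In the tangential case, the following holds in a neighbourhood of $\Gamma([-a,0])$ in $\Om$, except at the points near $p$ where $\omega>1/4$:
\[
g\geq c\,R^{\ell-3k/2}z^{3/2},\qquad\text{and}\qquad g\geq c\,R^\ell\ \text{ if $k=k_q$ is odd and }\sigma\leq q .
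\]
\end{prop}
\begin{proof}
\emph{Step 1: the barrier.} Near $\Gamma(q)$, $q\in\mathcal S$, we write $\sigma$ for $\sigma-q$ and $z$ for $z/c_q$. If $q=0$, we work in $\{\omega<1/2\}$. We choose functions $\Psi(\sigma,z)$ and $\theta=\theta(\omega)$, smooth for $z>0$, such that $e^\Psi$ is homogeneous of degree $\ell$ under $(\sigma,z)\mapsto(\lambda\sigma,\lambda^kz)$ and
\[
\begin{array}{lll}
e^\Psi=|\sigma|^{\ell-3k/2}z^{3/2},&\theta=|\sigma|^{-k/2}z^{1/2}&\text{near a concave end},\\[2pt]
e^\Psi=|\sigma|^\ell,&\theta=1-(z\sigma^{-k}-1)^2&\text{near }\omega=-1,\text{ if $k$ is even},\\[2pt]
e^\Psi=|\sigma|^\ell,&\theta=1-z|\sigma|^{-k}&\text{near }\omega=-\infty,\text{ if $k$ is odd},\\[2pt]
e^\Psi=z^{\ell/k},&\theta=\log(\frac12-\omega)&\text{near }\omega=\frac12,\text{ if }q=0 .
\end{array}
\]
We require $\theta'<0$ if $k$ is odd, and $(\omega+1)\theta'<0$ for $\omega\neq-1$ if $k$ is even. These functions are used for $|\sigma|\leq\delta$. Near a concave end they have the form
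\begin{equation}\label{eq:form}
\Psi=\tfrac32\log z+a_0(\sigma),\qquad\theta=a_1(\sigma)\sqrt z,\qquad a_1>0 .
\end{equation}
Extending $a_0$ and $a_1>0$ smoothly, we use \eqref{eq:form} along the rest of the arc, for small $z$. For a large $N$ to be chosen, let
\[
\varphi\doteq e^{\Psi+N\theta},
\]
extended by zero to the points near $p$ where $\omega\geq1/2$.

The function $\varphi$ is continuous on a compact neighbourhood $U$ of $\Gamma([-a,0])$ in $\Om$. It is smooth where it is positive, and $\varphi\leq CR^\ell$. It vanishes on $\Gamma([-a,0])$. It also vanishes near every other point of $P\cap U$, because $\omega(se)\to1$ as $s\downarrow0$. Since $\varphi$ satisfies the lower bounds in the statement, it suffices to show that $g\geq\lambda\varphi$ on $U$ for some $\lambda>0$.

\smallskip\noindent
\emph{Step 2: the limit rays.} Dots denote derivatives with respect to $\tau$ along a ray, at $\tau=0$. Consider a limit ray from Lemma \ref{lem:rays} whose base point is not the origin. We drop the hats and write $z'=dz/d\sigma$. Then
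\[
\dot\omega=-\frac{kz-\sigma z'}{kz^{1+1/k}},\qquad kz-\sigma z'=\begin{cases}kz_1&\text{in case (I)},\\k(k-1)\sigma_1^{k-1}t&\text{in case (II)}.\end{cases}
\]
If $k$ is odd, the parameter $z_1$ or $\sigma_1$ is positive. If $k$ is even, it has the sign of $\omega+1$. Hence $\dot\theta>0$ whenever $t>0$, unless $k$ is even and $\omega=-1$. This includes the boundary points $z=0$, $\sigma<0$ for odd $k$, where the formula gives $z'>0$.

Now let $k$ be even and $\omega$ close to $-1$. The quantity $z\sigma^{-k}-1$ equals $z_1|\sigma|^{-k}$ in case (I). In case (II) it equals
\[
k(\sigma_1/|\sigma|)^{k-1}+(k-1)(\sigma_1/|\sigma|)^k .
\]
This is strictly increasing in $\sigma_1/|\sigma|\geq-1$, so $\sigma_1/|\sigma|\to0$ as $\omega\to-1$. Where $\dot\theta\neq0$, the ratio $|\sigma|\ddot\theta/\dot\theta$ equals $-(2k+1)$ in case (I) and tends to $-(2k-1)$ in case (II). We can thus fix $\eps_0$ such that, for $|\omega+1|\leq\eps_0$,
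\[
\dot\theta\geq0,\qquad|\sigma|\ddot\theta\geq-(2k+1)\dot\theta,\qquad\frac2t\leq\frac9{4|\sigma|}.
\]
There, for every $N\geq0$, we have $\dot\varphi>0$ and
\begin{equation}\label{eq:central}
\frac1\varphi\Big(\ddot\varphi-\frac2t\dot\varphi\Big)\geq\frac{\ell(\ell-\frac{13}4)}{\sigma^2}+\Big(2\ell-2k-\frac{13}4\Big)\frac{N\dot\theta}{|\sigma|}>0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: the actual rays.} Consider the points $x\in U$ where $\varphi>0$, $g\leq R^{2k-1}$ and $g$ is small. Near $\Gamma(q)$ with $k_q$ even, assume also that $|\omega+1|\geq\eps_0$. We claim that, if $\delta$ and $U$ are small, then at these points $t>0$ and
\begin{equation}\label{eq:star}
R\Big|\dot\Psi-\frac3t\Big|+R^2\Big|\ddot\Psi+\frac3{t^2}\Big|\leq C,\qquad R\dot\theta\geq c,\qquad|\ddot\theta|\leq C\dot\theta^2 .
\end{equation}
This statement does not involve $N$.

For small $R_q$, it suffices to check \eqref{eq:star} along a sequence converging as in Lemma \ref{lem:rays}, with $R_j=R_q(x_j)$. We work in the rescaled variables.
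\begin{itemize}
\item If $\hat t>0$, the limit point is not on a concave end, so $\Psi$ is smooth near it. Either $\theta$ is smooth there and $\dot\theta>0$, or $\omega=1/2$ and $\dot\omega<0$. In both cases \eqref{eq:star} follows.
\item If $\hat t=0$, the limit point is on a concave end and the tangency is non-degenerate. In terms of the distance $t$ from the point of tangency, $\sqrt z=t\,h(t)$ along the ray, with $h\geq c$ bounded in $C^2$. Then \eqref{eq:star} follows from \eqref{eq:form}.
\end{itemize}
This fixes $\delta$. On the rest of the arc the points are of type (II), $t$ is small and $\kappa(s')\geq c$, so the second argument applies without rescaling.

Let $E\doteq\dot\Psi-3/t+N\dot\theta$. For large $N$ we have $E\geq N\dot\theta/2$, $\dot\varphi/\varphi=E+3/t$, and
\[
\frac1\varphi\Big(\ddot\varphi-\frac2t\dot\varphi\Big)=\Big(\ddot\Psi+\frac3{t^2}\Big)+N\ddot\theta+E^2+\frac{4E}t\geq\frac E2\Big(E+\frac3t\Big)\geq\frac{cN}R\,\frac{\dot\varphi}\varphi .
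\]
Let $C_1\doteq m(C+2/L)+1$, with $C$ the constant of Lemma \ref{lem:support} for $l=L/2$. We fix $N\geq3$ so large that
\begin{equation}\label{eq:A}
\ddot\varphi-2\Big(\frac1t+C_1\Big)\dot\varphi\geq c\,\frac{\dot\varphi}R>0 .
\end{equation}
By \eqref{eq:central} and Lemma \ref{lem:rays}, this also holds where $|\omega+1|\leq\eps_0$, once $R$ is small enough.

At all these points we also have
\begin{equation}\label{eq:B}
|D\varphi|^2+R\,\mathcal E\leq C\dot\varphi\leq CR^{2k-2},\qquad\mathcal E\doteq|\varphi_{zz}\varphi_\sigma|+|D\varphi|\big(|\varphi_{\sigma z}|+|\varphi_{\sigma\sigma}|+|D\varphi|\big).
\end{equation}
Indeed, under rescaling the left-hand side carries a factor at most $R^{2\ell-2k}$, while $\dot\varphi$ carries the factor $R^{\ell-1}$, and $2\ell-2k\geq\ell-1\geq2k-2$. So we may assume $R=1$. Where \eqref{eq:form} holds and $z$ is small, the left-hand side is $O(z)$ and $\dot\varphi\asymp t^2\asymp z$. Near $\omega=1/2$, for $q=0$, it is $O((\frac12-\omega)^{N-1})$ and $\dot\varphi\asymp(\frac12-\omega)^{N-1}$. Elsewhere it is bounded and $\dot\varphi\asymp1$.

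\smallskip\noindent
\emph{Step 4: comparison.} Suppose that for a sequence $\lambda\to0$ the function $g-\lambda\varphi$ has a negative minimum on $U$, at $x=x_\lambda$. Then $\varphi(x)>0$ and $g(x)\leq C\lambda R^\ell$. By Step 1, $x$ approaches $\Gamma([-a,0])$. So it is a local minimum point in $\Om$, and \eqref{eq:A} and \eqref{eq:B} hold at $x$. If $x\in\del\Omega$, then $k$ is odd and $\sigma<q$, and Step 2 gives
\begin{equation}\label{eq:transv}
\xi\cdot n\leq-cR^{k-1}.
\end{equation}

In case (II) we apply Lemma \ref{lem:support} with a parameter slightly smaller than $t$. In case (I), $d(\cdot,o)$ is Euclidean near $x$. Either way, $b$ is touched from below at $x$ by a $C^2$ function $b_0$ with
\[
Db_0(x)=\xi,\qquad D^2b_0(x)=-M\leq0,\qquad M\xi=0,\qquad\tr M\leq1/t+C_1 .
\]
With $B\doteq b_0+\lambda\varphi$, the function $u-B$ has a local minimum at $x$. By \eqref{eq:B},
\[
v_B^2=2\lambda\dot\varphi-\lambda^2|D\varphi|^2\asymp\lambda\dot\varphi .
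\]
Put $\mathbf p\doteq\lambda D\varphi$ and $S\doteq\lambda(\Delta\varphi\,\mathrm{Id}-D^2\varphi)$. Expanding $v_B^3H_B=v_B^2\Delta B+D^2B(DB,DB)$ at $x$ gives
\[
v_B^3H_B=\lambda(\ddot\varphi-2\dot\varphi\tr M)+\big(|\mathbf p|^2\tr M-M(\mathbf p,\mathbf p)\big)-S(2\xi+\mathbf p,\mathbf p).
\]
The middle term is non-negative. For the last one, note that $D^2\varphi-\varphi_{zz}Dz\otimes Dz$ is bounded by $C(|\varphi_{\sigma z}|+|\varphi_{\sigma\sigma}|+|D\varphi|)$, and that $(\mathrm{Id}-Dz\otimes Dz)D\varphi=\varphi_\sigma D\sigma$. Hence $|S\mathbf p|\leq C\lambda^2\mathcal E$.

By \eqref{eq:A} and \eqref{eq:B} we get $v_B^3H_B\geq c\lambda\dot\varphi/R$, so $H_B(x)\geq c/(Rv_B)\to\infty$. If $x\in\del\Omega$, then \eqref{eq:B} and \eqref{eq:transv} also give $w_BDB\cdot n\leq-c\lambda^{-1/2}\to-\infty$. This contradicts Lemma \ref{lem:touch}.
\end{proof}

\subsection{The area of Lorentzian balls}
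For $0<\tau\leq L$, the set $K\doteq\{g<r^2,\ b\leq\tau\}$ is comparable to a part of the Lorentzian ball of radius $r$ around $o$. Raising $u$ by at most $r^2$ on $K$ lowers the functional by at most
\[
\mathcal C(r,\tau)\doteq\int_Kv_u\,dx+\Lambda r^2\big(|K|+\Haus^{m-1}(K\cap\del\Omega)\big).
\]

\begin{prop}\label{prop:area}
We have $\limsup_{r\to0}r^{-m}\mathcal C(r,\tau)\leq C$. If $a=0$, the right-hand side can be replaced by $C\sqrt\tau$. In both cases $C$ is independent of $\tau$.
\end{prop}
\begin{proof}
For any unit vector $T$ we have, almost everywhere,
\[
v_u^2\leq2(1-Du\cdot T)=|Db-T|^2-2Dg\cdot T .
\]
Consider an arc of length $l$ of a coordinate line in $\Om$, with unit tangent $T$, and suppose that $|Db-T|\leq\eps$ on its part in $\{g<r^2\}$. The integral of $Dg\cdot T$ over that part is the increment of $\min(g,r^2)$. By the Cauchy--Schwarz inequality, on almost every coordinate line,
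\begin{equation}\label{eq:line}
\int_{\text{arc}\,\cap\{g<r^2\}}v_u\leq\eps l+r\sqrt{2l}.
\end{equation}

\emph{Step 1: the straight part.} Consider $K\cap\{\sigma>0\}$, or all of $K$ in the transversal case. For a point of type (II) here, $s'\geq-Cr$, so $|\Gamma'-e|\leq Cr$ on $[s',s'']$. For both types, therefore, $|\gamma'-e|\leq Cr$ along the whole path. It follows that
\[
|X|\leq Cr,\qquad-Cr\leq s\leq\tau+Cr,\qquad|Db-e|\leq Cr .
\]
The same argument applies up to $b=3L/2$. Since $\del_s^kz\neq0$, each line parallel to $e$ meets $\Om$ in a bounded number of intervals within this tube. By \eqref{eq:line}, this part contributes at most $Cr^m(\sqrt\tau+o(1))$ to $\int_Kv_u$.

\smallskip\noindent
\emph{Step 2: the curved part.} Consider $K\cap\{\sigma\leq0\}$, decreasing $\delta$ if necessary. Near $\Gamma(q)$, $q\in\mathcal S$, let $\varrho_0\doteq C_2r^{2/\ell}$ with $C_2$ large. We split the set into the zone $\{R_q\leq\varrho\}$ with $\varrho=\varrho_0$, and the zones $\{\varrho/2<R_q\leq\varrho\}$ with $\varrho=2^i\varrho_0$, $i\geq1$. Define $h$ by $h^{3/2}\varrho^{\ell-3k/2}=r^2$. Then
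\begin{equation}\label{eq:h}
h\leq\varrho^k,\qquad h^2\leq h^{3/2}\varrho^{k/2}=r^2\varrho^{1/4}.
\end{equation}
By Proposition \ref{prop:gap}, $z\leq Ch$ in each zone.

In the first zone $h\asymp\varrho^k$, and Lemma \ref{lem:rays} gives $|s'-q|+t\leq C\varrho$ for points of type (II). In the other zones, Proposition \ref{prop:gap} places the points close to a concave end, because $C_2$ is large. They are then of type (II), with $|s'-q|+t\leq C\varrho$, and they satisfy \eqref{eq:layer}.

So for all points of type (II) we have $t^2\varrho^{k-2}\leq Ch$, and $|\kappa|\leq C\varrho^{k-2}$ on $[s'-t,s']$. By Lemma \ref{lem:paths} and \eqref{eq:h},
\begin{equation}\label{eq:zone}
|x-\Gamma(b(x))|\leq C(r+h)\leq Cr,\qquad|\xi-\Gamma'(b(x))|\leq C\big(r+\sqrt{h\varrho^{k-2}}\big).
\end{equation}
Points of type (I) lie in the first zone of $q=0$. They also satisfy \eqref{eq:zone}, since $|\Gamma'(s)-e|\leq C|s|^{k-1}$.

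Thus the zone lies in $\{|y|\leq Cr,\ z\leq Ch\}$. Applying \eqref{eq:line} to the $\sigma$-lines and using \eqref{eq:h}, we bound its contribution by
\[
Cr^{m-2}h\Big(\varrho r+\varrho\sqrt{h\varrho^{k-2}}+r\sqrt\varrho\Big)\leq Cr^m\varrho^{1/4}.
\]
These terms add up to at most $Cr^m$. The part at distance more than $\delta$ from $\mathcal S$ is treated in the same way, with $k=2$ and $\varrho=1$. If $a=0$, the set $K\cap\{\sigma\leq0\}$ shrinks to $p$, so the sum is $o(r^m)$.

\smallskip\noindent
\emph{Step 3: the data.} We have shown that $K$ lies within distance $Cr$ of curves of total length $a+\tau+o(1)$. Covering by balls of radius $Cr$ gives $|K|\leq Cr^{m-1}$ and $\Haus^{m-1}(K\cap\del\Omega)\leq C(a+\tau+o(1))r^{m-2}$.
\end{proof}

\subsection{Barriers along the light segment}\label{sub:scherk}
Let $F(s,X)$ be smooth, with $V^2\doteq-2\del_sF-|D_XF|^2>0$, and put $B\doteq s+r^2F(s,X/r)$. Then $v_B^2=r^2(V^2-r^2(\del_sF)^2)$. As $r\to0$, locally uniformly in the variables $(s,X/r)$,
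\begin{equation}\label{eq:limit}
rw_B\to\frac1V,\qquad rH_B\to\mathcal H[F]\doteq\frac1{V^3}\Big(V^2\Delta_XF-\tfrac12(\del_s+D_XF\cdot D_X)V^2\Big).
\end{equation}

There is a constant $C_0$ such that
\begin{equation}\label{eq:C0}
u\geq b\geq s-C_0|X|^2\qquad\text{in }\Om,\text{ for }0\leq s\leq L\text{ and small }|X| .
\end{equation}
In the transversal case, join $x$ to $o$ by a segment. In the tangential case, first move from $x$ in the direction $e+\vartheta Dz(p)$ until $s=3L/2$, and then go straight to $o$. On the first piece the derivative of $z$ is at least $\vartheta/2-C(|X|+\vartheta L)$. This is non-negative when $\vartheta$ is a suitable multiple of $|X|$. So the path lies in $\Om$, and its length is at most $2L-s+C_0|X|^2$.

Fix $L_1\leq\min\{L,1/(8C_0)\}$. For $0\leq s\leq L_1$ put
\[
\beta(s)\doteq\frac1{2L_1-s}\geq4C_0,\qquad\mu_0\doteq\frac m{L_1},\qquad Q(s)\doteq Q_0e^{-2\mu_0s}.
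\]
Let $J$ solve $J''+QJ=0$ with $J(0)=0$ and $J'(0)=1$. We take $Q_0$ so large that the first positive zero $L_2$ of $J$ is less than $L_1$. The function $\alpha\doteq J'/J$ solves $\alpha'+\alpha^2=-Q$ and decreases from $+\infty$ to $-\infty$ on $(0,L_2)$. Moreover $\alpha(s)\leq1/s$, and $\alpha(s)=1/s+O(s)$ as $s\to0$. For $\tau>0$ define
\[
F_\tau(s,Y,Z)\doteq\tfrac12\alpha(s+\tau)Z^2-\tfrac12\beta(s)|Y|^2,\qquad0\leq s<L_2-\tau .
\]
Let $\phi(s)$ satisfy $-2\phi'=V_0^2$. Since $\beta'=\beta^2$, direct computation gives the following.
\begin{enumerate}[label=(\alph*)]
\item If $F=\phi+F_\tau$, then $V^2=V_0^2+Q(s+\tau)Z^2$. If moreover $V_0=0$ or $V_0=J(s+\tau)e^{-\mu_0s}$, then $\mathcal H[F]=(\mu_0-(m-2)\beta)/V>0$ wherever $V>0$.
\item If $F=\phi-\frac12\beta|X|^2$, then $V=V_0$. If moreover $V_0=e^{-\mu_0s}$, then $\mathcal H[F]=(\mu_0-(m-1)\beta)/V>0$.
\end{enumerate}

\begin{lem}\label{lem:sliding}
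In the tangential case, for each $\tau\in(0,L_2)$ there is $\delta_\tau>0$ such that
\[
u\geq s+F_\tau\qquad\text{in }\Om\cap\{0\leq s<L_2-\tau,\ Z\geq0,\ |X|\leq\delta_\tau\}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:C0}, this holds for $\tau$ close to $L_2$. If it holds for some $\tau$, it holds for all larger values. Suppose that the infimum $\tau_*$ of the good values is positive. Then there are $\tau_j\uparrow\tau_*$ and points $(s_j,Y_j,Z_j)$ with $X_j\to0$ and $Z_j\geq0$ at which $u<s+F_{\tau_j}$. By \eqref{eq:C0} and $\beta\geq4C_0$,
\[
|Y_j|^2<\Big(1+\frac{2\alpha(s_j+\tau_j)}{\beta(s_j)}\Big)Z_j^2\leq\Big(1+\frac{4L_1}{s_j+\tau_j}\Big)Z_j^2 .
\]
Hence $r_j\doteq Z_j>0$, and $s_j+\tau_j$ stays away from $L_2$. Along a subsequence, $(s_j,X_j/r_j)\to\hat x=(\hat s,\hat Y,1)$ with $\hat s|\hat Y|\leq3L$.

Let $\mathcal B$ be the intersection of $\{s\geq0\}$ with a small closed ball around $\hat x$. On $\mathcal B$,
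\[
z(s,r_jX)\geq r_j\big(Z-Cs|X|\big)-O(r_j^2)>0,
\]
because $L$ is small. So the functions $f_j\doteq r_j^{-2}(u(s,r_jX)-s)$ are defined on $\mathcal B$.

All $\tau>\tau_*$ are good, so $f_j-F_{\tau_*}\geq-o(1)$ uniformly on $\mathcal B$. At $(s_j,X_j/r_j)$ this difference is at most $o(1)$. Consequently the minimum of $f_j-F_{\tau_*}+|\cdot-\hat x|^4$ over $\mathcal B$ tends to zero, and the minimum points tend to $\hat x$.

These points do not lie on $\{s=0\}$. Indeed, at the points $(0,r_jX)$ with $(0,X)\in\mathcal B$ we have $z\asymp r_j$ and $|\sigma|\leq Cr_j$, so $\omega\to0$. Proposition \ref{prop:gap} gives $g\geq cr_j^{\ell/k}$ there. Since $\ell/k<2$, \eqref{eq:C0} shows that $f_j\to\infty$ on $\mathcal B\cap\{s=0\}$.

Thus $u$ is touched from below, at a point of $\Omega$, by $s+r_j^2F(s,X/r_j)$ plus a constant, where $F=F_{\tau_*}-|\cdot-\hat x|^4$. By (a) and \eqref{eq:limit}, this function is space-like there and its mean curvature tends to $+\infty$. This contradicts Lemma \ref{lem:touch}.
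\end{proof}

\subsection{Proof of Theorem \ref{thm:nolight}}
\emph{Step 1: a competitor.} Let $L_3\doteq L_2/2$ and fix a small $\tau>0$. Unless marked otherwise, constants do not depend on $\tau$. Let $\phi(s)\doteq\frac12\int_s^{L_3}V_0^2$, and define $V_0$ and $F$ by
\[
\begin{array}{lll}
\text{if }a=0:&V_0\doteq e^{-\mu_0s},&F\doteq\phi-\frac12\beta|X|^2;\\[4pt]
\text{if }a>0:&V_0\doteq J(s+2\tau)e^{-\mu_0s},&F\doteq\begin{cases}\phi+F_{2\tau}&\text{for }Z\geq0,\\ \phi-\frac12\beta|X|^2&\text{for }Z\leq0.\end{cases}
\end{array}
\]
Then $\phi\leq C$, and $\phi\geq c$ on $[0,3L_3/4]$. Let $T\doteq\{\tau/2\leq s\leq3L,\ |X|\leq\delta_\tau\}$, with $\delta_\tau$ so small that $T\subset\Omega$ and \eqref{eq:C0} applies. On $T\cap\{s\leq L_3\}$ put
\[
B\doteq s+r^2F(s,X/r)+M'r^2(\tau-s)_+,
\]
where $M'$ will be chosen below.

By \eqref{eq:C0}, wherever $F=\phi-\frac12\beta|X|^2$ we have
\begin{equation}\label{eq:lower}
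B-b\leq r^2\big(\phi+M'(\tau-s)_+\big)-C_0|X|^2 .
\end{equation}
If $a>0$, Lemma \ref{lem:sliding} shows that at the points of $\{B>u,\ Z\geq0\}$
\begin{equation}\label{eq:upper}
\tfrac12\big(\alpha(s+\tau)-\alpha(s+2\tau)\big)Z^2<r^2\big(\phi+M'(\tau-s)_+\big).
\end{equation}
This bounds $Z/r$, and then \eqref{eq:C0} bounds $Y/r$. We obtain four facts for small $r$.
\begin{itemize}
\item $\{B>u\}\subset\{|X|\leq C_{\tau,M'}r\}$, and $|DB|<1$ on this set.
\item $B\leq u$ on $\{s=L_3\}$.
\item On $\{B>u,\ s=\tau\}$ we have $B\leq b+Mr^2$, with $M\geq\max\phi$ independent of $\tau$ and $M'$. Indeed, where \eqref{eq:upper} applies it gives $Z^2\leq C\tau r^2$, and $\alpha(3\tau)\leq1/(3\tau)$.
\item If $M'=M'(\tau,M)$ is large, then $B\geq b+Mr^2$ on $T\cap\{g<Mr^2,\ s=\tau/2\}$. Indeed, there $|X|\leq Cr$ by Lemma \ref{lem:paths}, and $b\leq s$.
\end{itemize}
For small $r$, the set $\{g<Mr^2\}$ meets $\del T$ only in the face $s=\tau/2$. It follows that
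\[
\eta\doteq\begin{cases}(Mr^2-g)_+&\text{in }\Om\setminus T,\\ \min\{Mr^2-g,\ B-u\}_+&\text{in }T\cap\{s\leq\tau\},\\ (B-u)_+&\text{in }T\cap\{\tau\leq s\leq L_3\},\\ 0&\text{in }T\cap\{s\geq L_3\}\end{cases}
\]
is Lipschitz, and that $u+\eta\in A(\Omega)$.

\smallskip\noindent
\emph{Step 2: the balance.} Let $G\doteq T\cap\{\tau<s<L_3\}$, intersected with $\{Z>0\}$ if $a>0$. Let $\tau'\doteq\tau$ if $a=0$ and $\tau'\doteq L$ if $a>0$. By \eqref{eq:lower}, outside $G$ we have $\eta\leq Mr^2$ and, for small $r$, $\{\eta>0\}\subset\{g<Mr^2,\ b\leq\tau'\}$. By maximality,
\[
\int_G\big(v_{u+\eta}-v_u+\rho\eta\big)dx\leq\mathcal C(\sqrt Mr,\tau').
\]
For fixed $\tau$, the term $\int_G\rho\eta$ is $O(r^{m+1})$. We use \eqref{eq:concave} and integrate by parts. There is no boundary term on $\{Z=0\}$, where $\del_ZB=0$.

Let $\hat\eta(s,X)\doteq r^{-2}\eta(s,rX)$ on the rescaled region $\hat G$. For fixed $\tau$, these functions are uniformly bounded and have uniformly bounded supports. By \eqref{eq:limit},
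\begin{equation}\label{eq:balance}
\int_{\hat G}\mathcal H[F]\,\hat\eta\,ds\,dX+\int_{\del\hat G\cap\{s=\tau\}}\frac{\hat\eta}V\,dX\leq r^{-m}\mathcal C(\sqrt Mr,\tau')+o(1)\qquad\text{as }r\to0 .
\end{equation}
By (a) and (b), both terms on the left are non-negative.

\smallskip\noindent
\emph{Step 3: the case $a=0$.} Comparing with the point $\frac14L_3e$ gives $u\leq s+2|X|^2/L_3$ in $T\cap\{L_3/2\leq s\leq3L_3/4\}$. So $\hat\eta\geq c$ for these $s$ and $|X|\leq c$, and the first term in \eqref{eq:balance} is at least $c$. Proposition \ref{prop:area} now gives $c\leq C\sqrt\tau$, which is false for small $\tau$.

\smallskip\noindent
\emph{Step 4: the case $a>0$.} The reversed light curve from $\tau e$ to $\Gamma(-a)$ is a shortest path of length at least $a$. We apply Lemma \ref{lem:support} to it with $t=\tau/2$, noting that $\nu=Dz(p)+O(\tau)$. For $|X|$ small, depending on $\tau$,
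\[
u(\tau,X)\leq u(\Gamma(-a))+d\big((\tau,X),\Gamma(-a)\big)\leq\tau+C\big(|Y|^2+Z^2/\tau\big).
\]
Since $\alpha(3\tau)>0$, it follows that $\hat\eta(\tau,Y,Z)\geq c$ for $|Y|\leq c$ and $0\leq Z\leq c\sqrt\tau$. By (a), $V\leq C(\tau+Z)$ there. So \eqref{eq:balance} and Proposition \ref{prop:area} give
\[
\int_0^{c\sqrt\tau}\frac{dZ}{\tau+Z}\leq C .
\]
The left-hand side diverges as $\tau\to0$. This contradiction proves the theorem. \qed

\section{Gradient estimates}

\subsection{A Hessian bound for maximal graphs}
We use the following form of the theorem of Calabi and Cheng--Yau \cite{Cal70,CY76}, found in \cite{Eck86}: a $1$-Lipschitz function on $\R^m$ that maximizes area in every ball is affine. Space-like solutions of $H_h=0$ maximize area, and so do their locally uniform limits \cite{BS82}.

\begin{lem}\label{lem:hessian}
If $h$ is smooth, $|Dh|<1$ and $H_h=0$ in $B_r$, then $|D^2h|\leq C(m)/r$ in $B_{r/2}$.
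\end{lem}
\begin{proof}
We may assume that $r=1$ and that $h$ is smooth and strictly space-like on the closed ball. Let $\mathrm{II}=wD^2h$ be the second fundamental form of the graph, and let $\nabla$ be its intrinsic gradient. Then $|D^2h|\leq|\mathrm{II}|/w$ and $|\nabla w|\leq|\mathrm{II}|\,w$. It suffices to bound
\[
\Theta\doteq\max\,(1-|x|)\,|\mathrm{II}|/w .
\]

Suppose that $\Theta\to\infty$ along a sequence of solutions, with maximum points $x_0$. Consider the graph over the ball of radius $(1-|x_0|)/2$ around $x_0$. Translate the point over $x_0$ to the origin, boost so that the normal there is vertical, and dilate by $|\mathrm{II}|(x_0)$. Any two points of the surface are space-like separated, so the result is again a maximal graph. The boost shrinks Euclidean lengths by a factor of at most $2w(x_0)$. Hence the new graph is defined over $B_{\Theta/8}$. A subsequence converges locally uniformly on $\R^m$, and the limit is affine.

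On the other hand, regard $f\doteq w/w(x_0)$ as a function on the new surface. By the choice of $x_0$, $|\mathrm{II}|\leq2f$, and so $|\nabla f|\leq2f^2$. At the origin $f=|\mathrm{II}|=1$. Thus $f\leq2$ and $|\mathrm{II}|\leq4$ on the intrinsic ball of radius $1/4$, where the normal stays within hyperbolic distance $1$ of the vertical. The new graphs are therefore uniformly space-like on a fixed neighbourhood of the origin, and they converge smoothly there. The limit has $|\mathrm{II}|(0)=1$, a contradiction.
\end{proof}

\subsection{H\"older estimates up to the boundary}

\begin{thm}\label{thm:holder}
Let $\Omega$ be any smooth bounded domain and let $\psi=0$. Then $\|Du\|_{C^{0,\alpha}(\Om)}\leq C(\Omega,\Lambda)$ with $\alpha=1/(4m+9)$, and $Du\cdot n=0$ on $\del\Omega$.
\end{thm}
\begin{proof}
\emph{Step 1: reflection.} Near a boundary point use normal coordinates $(x',z)$. Extend the metric, $u$ and $\rho$ evenly in $z$. We obtain a Lipschitz metric $\mathsf a$ such that $u$ locally maximizes $\int(\sqrt{1-|Du|_{\mathsf a}^2}+\rho u)\,dV_{\mathsf a}$. Indeed, each half of a competitor is a competitor for $I_{\rho,0}$. Near an interior point the same holds with the Euclidean metric.

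Fix a centre, which we call $0$. After a linear change of variables and the addition of a constant, $\mathsf a(0)=\mathrm{Id}$ and $u(0)=0$.

\smallskip\noindent
\emph{Step 2: comparison with a maximal graph.} Let $r$ be small and let $\lambda\doteq1-C_3r$, with $C_3$ so large that in $B_r$
\[
|\mathbf p|_{\mathsf a}\leq1\ \Rightarrow\ \lambda|\mathbf p|\leq1-r,\qquad|\mathbf p|\leq1\ \Rightarrow\ \lambda|\mathbf p|_{\mathsf a}\leq1 .
\]
Let $h$ maximize the flat area in $B_r$ with boundary values $\lambda u$. By Theorem \ref{thm:BS}, it is a smooth strictly space-like maximal graph. We have $|h-\lambda h|+|u-\lambda u|\leq C_4r^2$. By Fubini's theorem, there is $\eps\in[r^{3/2},2r^{3/2}]$ with
\[
\big|\{|h-u-\eps|\leq C_4r^2\}\big|\leq Cr^{m+1/2}.
\]
Put $S\doteq\{h-u>\eps\}$. The sets $\{\lambda h-u>\eps\}$ and $\{h-\lambda u>\eps\}$ are compactly contained in $B_r$, and they differ from $S$ by sets of measure at most $Cr^{m+1/2}$.

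Let $\mathcal G(\mathbf p)\doteq(1-|\mathbf p|^2)_+^{1/2}$, a $\frac12$-H\"older function. Compare $u$ with $u+\frac12(\lambda h-u-\eps)_+$, and $h$ with $\min\{h,\lambda u+\eps\}$. This gives
\[
\int_S\mathcal G\Big(\frac{\lambda Du+Dh}2\Big)\leq\int_S\mathcal G(\lambda Du)+Cr^{m+1/2},\qquad\int_S\mathcal G(\lambda Du)\leq\int_S\mathcal G(Dh)+Cr^{m+1/2}.
\]
Since $D^2\mathcal G\leq-\mathrm{Id}$ in the unit ball, we deduce $\int_S|Dh-Du|^2\leq Cr^{m+1/2}$.

The function $(h-u-\eps)_+$ is uniformly Lipschitz and vanishes on $\del B_r$. By Poincar\'e's inequality,
\[
\sup\,(h-u-\eps)_+^{m+2}\leq C\int_{B_r}(h-u-\eps)_+^2\leq Cr^{m+5/2}.
\]
The same argument applies to $-u$ and $-h$. Hence $|u-h|\leq Cr^{1+\vartheta}$ in $B_r$, with $\vartheta\doteq1/(2m+4)$.

\smallskip\noindent
\emph{Step 3: conclusion.} Let $\varrho\doteq r^{1+\vartheta/2}$. By Lemma \ref{lem:hessian}, in $B_\varrho$ the function $u$ differs from an affine function by at most
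\[
C(r^{1+\vartheta}+\varrho^2/r)\leq C\varrho^{1+\alpha},\qquad\alpha=\frac\vartheta{2+\vartheta}=\frac1{4m+9}.
\]
This holds uniformly for all centres and all small $\varrho$. Campanato's criterion gives the $C^{1,\alpha}$ bound. The extended function is $C^1$ and even in $z$, so its normal derivative vanishes.
\end{proof}

\section{The existence theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Item (i) and the first bound in (iii) follow from Theorems \ref{thm:nolight} and \ref{thm:holder}.

\smallskip\noindent
\emph{Step 1: the interior bound on the tilt.} Suppose that it fails on $\Omega'$ for a sequence $\rho_j$ with zero-mean maximizers $u_j$. Along a subsequence, $\rho_j\to\rho$ weakly-$*$ in $L^\infty$, and $u_j\to u$ in $C^1(\Om)$ by Theorem \ref{thm:holder}. Then $u$ maximizes $I_{\rho,0}$, and $|Du|=1$ somewhere in $\overline{\Omega'}$. This contradicts (i).

\smallskip\noindent
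\emph{Step 2: the weak formulation.} Comparing $u$ with $(1-\eps)u$ and using Fatou's lemma gives $\int_\Omega w_u|Du|^2\leq\int_\Omega\rho u$. So $w_u\in L^1(\Omega)$, and the linear functional
\[
\mathcal L(\eta)\doteq\int_\Omega\big(\rho\eta-w_uDu\cdot D\eta\big)dx,\qquad\eta\in C^1(\Om),
\]
satisfies $\mathcal L(u)\geq0$.

Suppose that $Du\cdot D\eta<0$ on the compact set $\mathcal N$. Then $u+\eps\eta\in A(\Omega)$ for small $\eps>0$. By concavity, $(v_{u+\eps\eta}-v_u)/\eps$ increases to $-w_uDu\cdot D\eta$ as $\eps\downarrow0$. Hence $\mathcal L(\eta)\leq0$.

If $\mathcal N=\varnothing$, this means that $\mathcal L=0$. Otherwise, for any $\eta$ we apply it to $\eta-tu$ with $t>\max_{\mathcal N}Du\cdot D\eta$, and obtain
\[
\mathcal L(\eta)\leq\mathcal L(u)\max_{\mathcal N}Du\cdot D\eta .
\]
So $\mathcal L(\eta)$ depends only on the function $Du\cdot D\eta\in C(\mathcal N)$. By the Hahn--Banach theorem, it extends to a linear functional on $C(\mathcal N)$ with the same bound. The extension is positive, so it is given by a finite measure $\mu\geq0$. This is \eqref{eq:weak}.

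\smallskip\noindent
\emph{Step 3: uniqueness.} Let $\tilde u$ satisfy (i) and (ii), with measure $\tilde\mu$. By concavity and \eqref{eq:weak} with $\eta=u-\tilde u$,
\[
I_{\rho,0}(u)-I_{\rho,0}(\tilde u)\leq\int_\Omega\big(\rho\eta-w_{\tilde u}D\tilde u\cdot D\eta\big)dx=\int\big(D\tilde u\cdot Du-1\big)d\tilde\mu\leq0 .
\]
So $\tilde u$ is a maximizer, and $u-\tilde u$ is constant. \qed

\begin{rmk}\label{rmk:null}
The set $\mathcal N$ has to be allowed for. If $\Omega$ is not convex, then $D^2z>0$ in some tangent direction at some $x_0\in\del\Omega$. So there are points $x^\pm\in\Omega$ close to $x_0$ whose segment leaves $\Om$. By \eqref{eq:geod}, every shortest path $\gamma:[0,l]\to\Om$ from a point near $x^-$ to a point near $x^+$ satisfies $(\gamma'(l)-\gamma'(0))\cdot Dz(x_0)\leq-c<0$.

Let $\rho\doteq\rho^+-\rho^-$, where $\rho^\pm$ are smooth probability densities supported near $x^\pm$. Suppose that the maximizers $u_j$ of $I_{j\rho,0}$ have $\mathcal N=\varnothing$ for all $j$. They are then smooth in $\Om$, by the regularity theory for uniformly elliptic Neumann problems. Integrating the identity
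\[
\div(w_{u_j}\del_iu_j\,Du_j)+\del_iv_{u_j}=-j\rho\,\del_iu_j
\]
gives $j\,|\int_\Omega\rho Du_j|\leq\Haus^{m-1}(\del\Omega)$. A subsequential limit $u_\infty$ of the normalized $u_j$ thus satisfies $\int_\Omega\rho Du_\infty=0$, and it maximizes $\int_\Omega\rho u$ in $A(\Omega)$.

By Kantorovich duality for the cost $d$, there is a coupling of $\rho^-$ and $\rho^+$ concentrated on pairs joined by light curves of $u_\infty$. For almost every pair, $Du_\infty$ equals $\gamma'$ at both endpoints. Hence $\int_\Omega\rho Du_\infty\cdot Dz(x_0)\leq-c$, a contradiction.
\end{rmk}

\end{document}
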